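\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bd}{\boldsymbol{d}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\bt}{\boldsymbol{t}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\beps}{\boldsymbol{\varepsilon}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\mhat}{\widehat{\cM}_k}
\newcommand{\mhatq}{\widehat{\cM}_{k,\Q}}
\newcommand{\mhatcq}{\widehat{\cM}^{\chi}_{k,\Q}}
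\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Greatest common divisors and rational curves]
{Greatest common divisors and rational curves on toric varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bourqui's theorem on the motivic height zeta
function of rational curves on a split toric variety. An induction whose only
step is to extract the greatest common divisor of two divisors computes the
classes of the moduli spaces as polynomials in the class of the affine line,
over any field. The leading term then follows from the Hilbert--Serre theorem.
Both parts of the original statement need a correction: one is known, and the
other concerns a missing denominator for Hirzebruch surfaces. We prove that
both corrections are necessary.
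\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $k$ be a field and $V$ a smooth projective $k$-variety. When $k$ is
finite, Manin's conjecture, as refined by Peyre, predicts how many morphisms
$\PP^1_k\to V$ of large anticanonical degree there are. For split toric
varieties it is proved in \cite{Bou03}. Over an arbitrary field one can replace
the number of morphisms by the class of their moduli space in the Grothendieck
ring of varieties $\cM_k$. The generating series of these classes is expected
to have a pole at $\LL^{-1}$, where $\LL=[\A^1]$, with a leading coefficient
modelled on Peyre's constant. Bourqui obtained such a result for split toric
varieties \cite[Th\'eor\`eme~1.1]{Bou09}. The purpose of this text is to prove
it by elementary means, in the following form.

\begin{thm}\label{thm:main}
Let $k$ be a field and $V$ a smooth projective split toric $k$-variety, of
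dimension $\nu\geq1$ and Picard rank $r$, with open orbit $U$. Let $U_{0,d}$ be
the variety of morphisms $\PP^1_k\to V$ of anticanonical degree $d$ whose image
meets $U$, and put $Z(T)=\sum_{d\geq1}[U_{0,d}]\,T^d\in\cM_k[[T]]$.
\begin{enumerate}
\item\label{it:hirz}
If $V$ is the $m$-th Hirzebruch surface, $m\geq1$, then the series
\[
G(T)=(1+\LL T)\,(1+\LL T+\dots+\LL^{m+1}T^{m+1})\,(1-\LL T)^2\,Z(T)
\]
is the quotient of a polynomial with coefficients in $\Z[\LL]$ by
$1-\LL^2T^{m+2}$. It converges at $T=\LL^{-1}$ to $\LL^2(1-\LL^{-2})^2$.
\item\label{it:gen}
For every $V$ there are an integer $a\geq1$ and a series $F\in\cM_k[[T]]$,
convergent at $T=\LL^{-1}$, such that
\[
(1-\LL T)^r\,Z(T)=\frac{F(T)}{\bigl(1+\LL T+\dots+(\LL T)^{a-1}\bigr)^r}.
\]
The value $a^{-r}F(\LL^{-1})$ of this quotient at $\LL^{-1}$ is
\begin{equation}\label{eq:const}
\alpha^*(V)\,\frac{\LL^{\nu}}{(1-\LL^{-1})^{r}}\,
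\exp\Bigl(\sum_{n\geq1}\psi_n(\LL)
\log\Bigl((1-\LL^{-n})^r\,\frac{v(\LL^n)}{\LL^{n\nu}}\Bigr)\Bigr).
\end{equation}
\item\label{it:chi}
If $k$ has characteristic zero, the image of \eqref{eq:const} in the completed
ring of virtual motives is
\[
\alpha^*(V)\,\frac{\LL^{\nu}}{(1-\LL^{-1})^{r}}\,
\exp\Bigl(\sum_{n\geq1}\Psi^\chi_n(\PP^1)
\log\Bigl((1-\LL^{-n})^r\,\frac{\Phi^\chi_n(V)}{\LL^{n\nu}}\Bigr)\Bigr).
\]
\end{enumerate}
\end{thm}

Convergence refers to the dimensional filtration (Subsection~\ref{ss:rings}).
The polynomials $\psi_n$ and $v$ in an indeterminate $q$, and the number
$\alpha^*(V)$, are defined by
\[
\sum_{j\mid n}j\,\psi_j=1+q^n,\qquad
v=\sum_{O}(q-1)^{\dim O},\qquad
\alpha^*(V)=\lim_{z\to1^-}(1-z)^r\sum_{y}z^{\langle y,\omega_V^{-1}\rangle}.
\]
Here $O$ runs over the torus orbits of $V$, so that $[V]=v(\LL)$, and $y$ runs
over the elements of $\Pic(V)^\vee$ that are nonnegative on the effective cone.
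The virtual motives $\Psi_n^\chi$ and $\Phi_n^\chi$ are those of \cite{Bou09};
we recall their definition in Subsection~\ref{ss:formulas}.

The statement printed in the arXiv version of \cite{Bou09} cannot be proved
word for word. Two misprints are harmless: it has $\LL^{-n\nu}$ for our
denominator $\LL^{n\nu}$, and it defines $\alpha^*(V)$ with $(z-1)^r$ for
$(1-z)^r$. Two other points matter. First, it asserts that $G$ is a polynomial.
This is false for every $m\geq1$ (Remark~\ref{rem:hirz}), although the stated
value is right. Second, it asserts that $(1-\LL T)^rZ(T)$ converges at
$\LL^{-1}$ after passing to virtual motives. The terms of this series never
tend to zero (Remark~\ref{rem:conv}), so its value has to be understood as in
\eqref{it:gen}. This is how the proof in \cite{Bou09} computes it, and it is
the formulation adopted by Bilu, Das and Howe \cite{BDH22}.

Bourqui's proof combines the universal torsor, a motivic M\"obius function, and
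an Euler product established in the Grothendieck ring of Chow motives by means
of pseudo-finite fields. It ends by subdividing the dual of the effective cone
and estimating many partial sums. Bilu, Das and Howe \cite[\S5]{BDH22} lifted
the result to the Grothendieck ring of varieties by inserting Bilu's theory of
motivic Euler products \cite{Bil23} into this method. Faisant
\cite{Fai23,Fai25} used the same theory to treat each multidegree, and curves
of any genus. In positive characteristic these works divide $\cM_k$ by the
relations coming from radicial surjective morphisms. Bilu and Faisant
\cite{BF26} recently gave another proof, through a motivic Poisson formula for
tori. All these papers contain further results, such as convergence in a larger
disc or equidistribution, which we do not consider.

Our proof of \eqref{it:hirz} and \eqref{it:gen} needs no theory of motivic
Euler products or power structures, and no subdivision of the cone. It takes
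place in the unmodified ring $\cM_k$. Its ingredients are the following.
\begin{enumerate}
\item[(a)]
The description of a morphism by the pull-backs of the boundary divisors
(Lemma~\ref{lem:param}). This is due to Cox \cite{Cox95b}, and it is also the
starting point of \cite{Bou09}.
\item[(b)]
A recursion for the classes of spaces of divisors with prescribed empty
intersections (Proposition~\ref{prop:gcd}). Sorting polynomials by their
greatest common divisor is classical, and Bourqui uses it for projective spaces
and Hirzebruch surfaces \cite[\S3.4]{Bou09}. Our observation is that it settles
the general case once all simplicial complexes are treated together. The
induction resembles the one by which Vakil and Wood \cite{VW15} express classes
of configuration spaces through symmetric powers.
\item[(c)]
The standard fact that the Hilbert series of all nonzero homogeneous ideals of
a graded domain have the same leading term at $1$ (Lemma~\ref{lem:hilb}). It
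replaces the estimates of \cite[\S5.4]{Bou09}.
\end{enumerate}

Section~\ref{sec:rings} fixes the rings and proves \eqref{it:chi}, which only
translates the constant into the notation of \cite{Bou09}.
Section~\ref{sec:gcd} contains the recursion. In Section~\ref{sec:proof} we
apply it, first to Hirzebruch surfaces and then in general.

\section{Classes of varieties and virtual motives}\label{sec:rings}

\subsection{Reminders and definitions}\label{ss:rings}

The ring $\cM_k$ is generated by the classes of $k$-schemes of finite type,
subject to the scissor relations. Let $\mathcal F^l\subset\cM_k[\LL^{-1}]$ be
the subgroup generated by the elements $[X]\,\LL^{-i}$ with $i-\dim X\geq l$.
We write $\mhat$ for the completion of $\cM_k[\LL^{-1}]$ along this filtration,
and $\mhatq$ for that of $\cM_k[\LL^{-1}]\otimes\Q$. In characteristic zero,
let $\chi$ be the morphism from $\cM_k$ to the Grothendieck ring of Chow
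motives \cite{GS96}. Its image $\cM_k^\chi$, with the image filtration, gives
in the same way a ring $\mhatcq$.

The substitution $q\mapsto\LL$ defines continuous ring morphisms
\[
\Z((q^{-1}))\to\mhat,\qquad \Q((q^{-1}))\to\mhatq,\qquad
\Q((q^{-1}))\to\mhatcq .
\]
All our limits will be computed with Laurent series in $q^{-1}$ and then
transported by these morphisms. In Theorem~\ref{thm:main}, the series $F$ and
$G$ converge in $\mhat$, and \eqref{eq:const} is an element of $\mhatq$. We
shall use the following well-known fact.

\begin{lemma}\label{lem:bij}
Let $f\colon X\to Y$ be a morphism of $k$-schemes of finite type that is
bijective on $K$-points for every field extension $K/k$. Then $[X]=[Y]$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is reduced and nonempty. A generic point
$\Spec K\to Y$ lifts to $X$, and the lift spreads out to a section of $f$ over
a nonempty open set $Y'$. This section is an immersion. By injectivity its
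image is all of $f^{-1}(Y')$. Hence $[f^{-1}(Y')]=[Y']$, and noetherian
induction finishes the proof.
\end{proof}

\subsection{The virtual motives $\Psi_n^\chi$ and $\Phi_n^\chi$}
\label{ss:formulas}

In this subsection, which is not used later, $k$ has characteristic zero.
A \emph{definable set} is given by a first-order ring formula over $k$,
interpreted in all pseudo-finite fields $K\supset k$. All we need to know about
such a field is that its absolute Galois group is $\widehat\Z$. Denef and
Loeser \cite[Theorem~2.1]{DL02} attach to each definable set a class in
$\cM_k^\chi\otimes\Q$. This class is additive and multiplicative, and equals
$\chi([X])$ for an affine variety $X$. If a definable map is onto and $j$-to-one
for every $K$, then the class of its source is $j$ times that of its target
\cite[Lemma~8.5]{Nic07}.

For $X$ affine, $\Psi_n^\chi(X)$ is by definition the class of the set of
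closed points of degree $n$ of $X_K$, viewed in $(\Sym^nX)(K)$. A closed point
lies in exactly one piece of a partition of $X$, so $\Psi_n^\chi$ extends to an
additive map on $\cM_k$. One puts
$\Phi_n^\chi=\sum_{j\mid n}j\,\Psi_j^\chi$.

\begin{lemma}\label{lem:affine}
For $n\geq1$ and $s\geq0$ we have $\Phi_n^\chi(\A^s)=\LL^{ns}$ in $\mhatcq$.
\end{lemma}

\begin{proof}
For $s=1$ we use Chebyshev's double count. The closed points of $\A^1_K$ are
the monic irreducible polynomials $p$. Consider the quadruples $(p,e,g,i)$,
where $e\geq1$ and $1\leq i\leq\deg p$ are integers and $g$ is monic of degree
$n-e\deg p$. The map $(p,e,g,i)\mapsto p^eg$ is $n$-to-one onto the monic
polynomials of degree $n$. Grouping the terms by $l=e\deg p$ gives
\[
n\,\LL^n=\sum_{l=1}^n\Phi_l^\chi(\A^1)\,\LL^{n-l},
\]
so $\Phi_n^\chi(\A^1)=\LL^n$ by induction. Thus $n\Psi_n^\chi(\A^1)$ is a monic
polynomial in $\LL$, and $\Psi_n^\chi(\A^1)$ is invertible in $\mhatcq$.

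For any $s$, consider the pairs $(p,y)$ with $p$ monic irreducible of degree
$n$ and $y\in(K[x]/p)^s$. Their class is $\Psi_n^\chi(\A^1)\,\LL^{ns}$. The
image of $y\colon\Spec K[x]/p\to\A^s_K$ is a closed point $c$, of some degree
$j\mid n$. It depends definably on $(p,y)$, since $(n/j)\,c$ is the cycle
$\sum_{p(\xi)=0}[y(\xi)]$. Given $p$ and a closed point $c$ of degree
$j\mid n$, the possible $y$ are the $K$-embeddings of the residue field of $c$
into $K[x]/p$, and there are exactly $j$ of them. Hence
$\Psi_n^\chi(\A^1)\,\LL^{ns}=\Psi_n^\chi(\A^1)\,\Phi_n^\chi(\A^s)$, and we
cancel the first factor.
\end{proof}

By additivity, if $[X]=f(\LL)$ with $f\in\Z[q]$, then
$\Phi_n^\chi(X)=f(\LL^n)$ in $\mhatcq$. In particular
$\Phi_n^\chi(V)=v(\LL^n)$. Likewise $\Phi_n^\chi(\PP^1)=1+\LL^n$ for all $n$,
which gives $\Psi_n^\chi(\PP^1)=\psi_n(\LL)$. This proves part \eqref{it:chi}
of Theorem~\ref{thm:main}.

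\section{A recursion for tuples of divisors}\label{sec:gcd}

\begin{nota}
A \emph{complex} on a finite set $I$ is a family $\Delta$ of subsets of $I$
that is closed under taking subsets and contains every subset with at most one
element. We order $\N^I$ coordinatewise and write $|\bd|=\sum_id_i$. Put
\[
A(\Delta)=\bigl\{\bmu\in\N^I:\ \{i:\mu_i>0\}\in\Delta\bigr\},\qquad
Q_\Delta(\bt)=\sum_{\bmu\in A(\Delta)}\bt^{\bmu},
\]
where $\bt=(t_i)_{i\in I}$. A tuple $(C_i)_{i\in I}$ of effective divisors on
$\PP^1_K$ is \emph{$\Delta$-admissible} if $(\ord_pC_i)_i\in A(\Delta)$ for
every closed point $p$. Equivalently, $\bigcap_{i\in J}C_i$ is empty for every
$J\notin\Delta$. For any extension $K/k$, the effective divisors of degree $d$
on $\PP^1_K$ are the $K$-points of the projective space $\PP^d$ of binary
forms. The admissible tuples of multidegree $\bd$ are therefore the $K$-points
of an open subset $Y_{\bd}(\Delta)$ of $\prod_i\PP^{d_i}$.
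\end{nota}

\begin{nota}
For $R\in\Z[[\bt]]$ with constant term $1$, put
\[
E(R)=\exp\Bigl(\sum_{n\geq1}\psi_n\log R(\bt^n)\Bigr)\in\Q[q][[\bt]],
\qquad \bt^n=(t_i^n)_{i\in I}.
\]
Clearly $E(RR')=E(R)E(R')$, and $E$ commutes with replacing a variable by $0$
or by a nonconstant monomial. Taking logarithms, the definition of $\psi_n$
gives
\begin{equation}\label{eq:zeta}
E\Bigl(\frac1{1-t}\Bigr)=\zeta(t),\qquad\text{where}\quad
\zeta(t)=\frac1{(1-t)(1-qt)} .
\end{equation}
We write $c_{\bd}(\Delta)\in\Q[q]$ for the coefficient of $\bt^{\bd}$ in
$E(Q_\Delta)$.
\end{nota}

\subsection{The class of $Y_{\bd}(\Delta)$}

\begin{prop}\label{prop:gcd}
For every complex $\Delta$ and every $\bd$, the polynomial $c_{\bd}(\Delta)$
has integer coefficients, and its value at $\LL$ is $[Y_{\bd}(\Delta)]$.
\end{prop}

\begin{proof}
We argue by induction on $|\bd|$, for all $I$ and $\Delta$ at once. If $\Delta$
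consists of all the subsets of $I$, then $Y_{\bd}(\Delta)=\prod_i\PP^{d_i}$ and
$E(Q_\Delta)=\prod_i\zeta(t_i)$, so the assertion holds.

Let $\{i,j\}\in\Delta$ with $i\neq j$, and let $\beps\in\N^I$ be its indicator
vector. Define complexes on $I$ and on $I\sqcup\{*\}$ by
\[
\Delta^-=\{\sigma\in\Delta:\{i,j\}\not\subset\sigma\},\qquad
\Delta^+=\Delta^-\cup\bigl\{\sigma\cup\{*\}:\ \sigma\in\Delta^-,\
\sigma\cup\{i,j\}\in\Delta\bigr\}.
\]
These are the deletion and the stellar subdivision of the edge $\{i,j\}$. A
pair $(\bmu,s)\in\N^I\times\N$ lies in $A(\Delta^+)$ exactly when
$\min(\mu_i,\mu_j)=0$ and $\bmu+s\beps\in A(\Delta)$. Hence
\begin{equation}\label{eq:bij}
A(\Delta^+)\longrightarrow A(\Delta),\qquad(\bmu,s)\longmapsto\bmu+s\beps
\end{equation}
is a bijection, and the pairs with $s=0$ correspond to $A(\Delta^-)$. Thus
$Q_\Delta(\bt)=Q_{\Delta^+}(\bt,t_it_j)$ and
$Q_{\Delta^-}(\bt)=Q_{\Delta^+}(\bt,0)$. Applying $E$, we obtain
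\begin{equation}\label{eq:recc}
c_{\bd}(\Delta)=c_{\bd}(\Delta^-)
+\sum_{s=1}^{\min(d_i,d_j)}c_{(\bd-s\beps,\,s)}(\Delta^+).
\end{equation}

On the geometric side, adding the divisor $C_*$ to both $C_i$ and $C_j$ defines
a morphism
\[
\coprod_{s=0}^{\min(d_i,d_j)}Y_{(\bd-s\beps,\,s)}(\Delta^+)
\longrightarrow Y_{\bd}(\Delta).
\]
It is bijective on $K$-points, by \eqref{eq:bij} applied at each closed point
of $\PP^1_K$. The inverse takes for $C_*$ the greatest common divisor of $C_i$
and $C_j$. Lemma~\ref{lem:bij} gives
\begin{equation}\label{eq:recY}
[Y_{\bd}(\Delta)]=[Y_{\bd}(\Delta^-)]
+\sum_{s=1}^{\min(d_i,d_j)}[Y_{(\bd-s\beps,\,s)}(\Delta^+)].
\end{equation}

Since $|(\bd-s\beps,s)|=|\bd|-s$, the induction hypothesis applies to every
term of the sums in \eqref{eq:recc} and \eqref{eq:recY}. So the assertion for
$(\Delta,\bd)$ is \emph{equivalent} to the assertion for $(\Delta^-,\bd)$.
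Deleting edges one at a time leads from any complex on $I$ to the complex
without edges. The assertions for the various complexes on $I$ are therefore
all equivalent, and we have seen that one of them holds.
\end{proof}

\subsection{The normalised classes}

Fix $\Delta$, write $c_{\bd}=c_{\bd}(\Delta)$, and put
\begin{equation}\label{eq:P}
P(\bt)=Q_\Delta(\bt)\prod_{i\in I}(1-t_i)
=\sum_{\sigma\in\Delta}\ \prod_{i\in\sigma}t_i\prod_{i\notin\sigma}(1-t_i).
\end{equation}
As $\Delta$ contains the singletons, $P-1$ has no term of degree less than $2$.
As in \cite{Bou09}, this is the source of convergence. Below, $\deg$ is the
degree in $q$.

\begin{lemma}\label{lem:b}
There are elements $b_{\be}\in\Z[q^{-1}]$, for $\be\in\N^I$, such that $b_0=1$,
$\deg b_{\be}\leq-|\be|/2$, and $q^{-|\bd|}c_{\bd}=\sum_{\be\leq\bd}b_{\be}$
for all $\bd$. Their sum is
\begin{equation}\label{eq:sumb}
\sum_{\be}b_{\be}=(1-q^{-1})^{-|I|}
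\exp\Bigl(\sum_{n\geq1}\psi_n\log P(q^{-n},\dots,q^{-n})\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
Define the $b_{\be}$ by
$\sum_{\be}b_{\be}\bt^{\be}=\prod_i(1-t_i)\sum_{\bd}q^{-|\bd|}c_{\bd}\bt^{\bd}$.
Then $b_0=1$, the formula for $q^{-|\bd|}c_{\bd}$ holds, and
$b_{\be}\in\Z[q,q^{-1}]$ by Proposition~\ref{prop:gcd}. Since
$E(Q_\Delta)=E(P)\prod_i\zeta(t_i)$, we have
\begin{equation}\label{eq:B}
\sum_{\be}b_{\be}\bt^{\be}=\prod_{i\in I}(1-q^{-1}t_i)^{-1}\,
\exp\Bigl(\sum_{n\geq1}\psi_n\log P(q^{-n}\bt^n)\Bigr).
\end{equation}
Let $\mathcal B\subset\Q[q^{-1}][[\bt]]$ consist of the series in which the
coefficient of each $\bt^{\be}$ has degree at most $-|\be|/2$. This is a
$\bt$-adically closed subalgebra, and it contains $(1-q^{-1}t_i)^{-1}$. It also
contains $\psi_n\log P(q^{-n}\bt^n)$. Indeed, a monomial $\bt^{\be}$ occurring
there has $|\be|\geq2n$, and since $\deg\psi_n\leq n$ its coefficient has degree
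at most $n-|\be|\leq-|\be|/2$. So \eqref{eq:B} lies in $\mathcal B$, which is
the bound on $\deg b_{\be}$. Finally, setting every $t_i$ equal to $1$ is a
continuous ring morphism $\mathcal B\to\Q[[q^{-1}]]$, and it turns \eqref{eq:B}
into \eqref{eq:sumb}.
\end{proof}

\section{Proof of the theorem}\label{sec:proof}

\subsection{Reminders on toric varieties}

Let $N$ be the cocharacter lattice of the torus $U$. Let $(\rho_i)_{i\in I}$ be
the primitive generators of the rays of the fan of $V$, and $\mathfrak D_i$ the
corresponding boundary divisors. From now on $\Delta$ is the complex of the
subsets of $I$ that span a cone of the fan. We use the following standard facts
\cite{Ful93,Cox95a}.
\begin{enumerate}
\item[(T1)]
As the fan is regular and complete, $\bmu\mapsto\sum_i\mu_i\rho_i$ is a
bijection $A(\Delta)\to N$.
\item[(T2)]
The orbits of $V$ are indexed by $\Delta$, and
$v=\sum_{\sigma\in\Delta}(q-1)^{\nu-|\sigma|}$.
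\item[(T3)]
Pairing with the $\mathfrak D_i$ identifies $\Pic(V)^\vee$ with
$\Lambda=\{\bd\in\Z^I:\sum_id_i\rho_i=0\}$, so $|I|=\nu+r$. The $\mathfrak D_i$
generate the effective cone, and their sum is anticanonical. Thus, with
$S=\Lambda\cap\N^I$, we have
$\alpha^*(V)=\lim_{z\to1^-}(1-z)^r\sum_{\bd\in S}z^{|\bd|}$.
\item[(T4)]
The morphism $\G_m^I\to U$, $x\mapsto\prod_i\rho_i(x_i)$, extends to an
equivariant morphism $\pi$ from the open set
$\{x\in\A^I:\{i:x_i=0\}\in\Delta\}$ to $V$. The pull-back of $\mathfrak D_i$ is
the divisor of $x_i$.
\end{enumerate}

\subsection{Parametrisation of morphisms}

Put
\[
\widetilde Z(T)=(q-1)^\nu\sum_{\bd\in S}c_{\bd}\,T^{|\bd|}\in\Z[q][[T]].
\]

\begin{lemma}\label{lem:param}
The series $Z(T)$ is the image of $\widetilde Z(T)-(q-1)^\nu$ under
$q\mapsto\LL$.
\end{lemma}

\begin{proof}
Fix $d\geq1$. Represent each divisor $C_i$ by the binary form $f_i$ whose first
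nonzero coefficient is $1$. Cut the varieties $Y_{\bd}(\Delta)$, for $\bd\in S$
with $|\bd|=d$, into locally closed pieces $W$ according to the positions of
these coefficients. On each $W$ the $f_i$ have regular coefficients. By (T4)
and the relation $\sum_id_i\rho_i=0$, the formula
\[
(x:y)\longmapsto u\cdot\pi\bigl((f_i(x,y))_{i\in I}\bigr),\qquad u\in U,
\]
defines a family of morphisms $\PP^1\to V$ parametrised by $U\times W$. They
meet $U$ and pull $\mathfrak D_i$ back to $C_i$. We obtain a morphism
$\coprod_WU\times W\to U_{0,d}$. By Lemma~\ref{lem:bij} and
Proposition~\ref{prop:gcd}, it suffices to show that it is bijective on
$K$-points.

A morphism $\varphi\colon\PP^1_K\to V$ meeting $U$ is determined by its generic
point, an element of $N\otimes K(\PP^1)^\times$. It has an order
$\ord_p\varphi\in N$ at each closed point $p$. These orders are almost all zero,
satisfy $\sum_p\deg(p)\ord_p\varphi=0$, and determine $\varphi$ up to a unique
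factor in $U(K)$. By (T1) there is exactly one admissible tuple $(C_i)$ such
that
\[
\ord_p\varphi=\sum_i\ord_p(C_i)\,\rho_i\quad\text{for all }p,
\]
and its multidegree $\bd$ lies in $S$. The right-hand side is the order of
$\pi((f_i)_i)$ at $p$. Hence $\varphi=u\cdot\pi((f_i)_i)$ for exactly one pair
$(u,(C_i))$, and $|\bd|$ is the anticanonical degree of $\varphi$.
\end{proof}

\subsection{Hirzebruch surfaces}

Take $\rho_1=(1,0)$, $\rho_2=(-1,m)$, $\rho_3=(0,1)$ and $\rho_4=(0,-1)$. Then
$S=\{(i,i,j,j+mi):i,j\in\N\}$. The minimal subsets not in $\Delta$ are
$\{1,2\}$ and $\{3,4\}$, so
$Q_\Delta=(1-t_1t_2)(1-t_3t_4)/\prod_i(1-t_i)$. By \eqref{eq:zeta},
\[
c_{\bd}=c(d_1,d_2)\,c(d_3,d_4),\qquad\text{where}\quad
\sum_{i,j\geq0}c(i,j)\,x^iy^j=\frac{\zeta(x)\,\zeta(y)}{\zeta(xy)}.
\]
Put $p_i=(q^{i+1}-1)/(q-1)$ for $i\geq-1$. Then $c(0,j)=p_j$, and for
$i,j\geq1$
\[
c(i,j)=p_ip_j-(1+q)\,p_{i-1}p_{j-1}+q\,p_{i-2}p_{j-2}=(q+1)\,q^{i+j-1}.
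\]
Summing geometric series gives, for $l\geq0$,
\[
\sum_{i\geq0}c(i,i)\,x^i=\frac{1+qx}{1-q^2x},\qquad
(q-1)\sum_{j\geq0}c(j,j+l)\,T^{2j}=q^{l+1}\,\frac{1-T^2}{1-q^2T^2}-1 .
\]
We insert these into
$\widetilde Z=(q-1)^2\sum_{i,j}c(i,i)\,c(j,j+mi)\,T^{(m+2)i+2j}$, summing over
$j$ first. The result is
\begin{equation}\label{eq:hirz}
\widetilde Z(T)=(q-1)\left(
\frac{q\,(1-T^2)(1+q^{m+1}T^{m+2})}{(1-q^2T^2)(1-q^{m+2}T^{m+2})}
-\frac{1+qT^{m+2}}{1-q^2T^{m+2}}\right).
\end{equation}
The polynomial multiplying $Z$ in the definition of $G$ is the image of
$D(T)=(1-q^2T^2)(1-q^{m+2}T^{m+2})$. So $G$ is the image of
\begin{equation}\label{eq:G}
q(q-1)(1-T^2)(1+q^{m+1}T^{m+2})
-(q-1)\,D(T)\left(\frac{1+qT^{m+2}}{1-q^2T^{m+2}}+q-1\right).
\end{equation}
This has the announced denominator. As $m\geq1$, the series
$1/(1-q^2T^{m+2})$ converges at $T=q^{-1}$. Since $D(q^{-1})=0$, the value of
\eqref{eq:G} there is $q(q-1)(1-q^{-2})(1+q^{-1})=q^2(1-q^{-2})^2$. This proves
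part \eqref{it:hirz} of Theorem~\ref{thm:main}.

\begin{rem}\label{rem:hirz}
The series $G$ is not a polynomial. To see this, recall that the virtual
Poincar\'e polynomial is a ring morphism $\cM_k\to\Z[u]$ which sends $\LL$ to
$u^2$ and $[X]$ to a polynomial of degree $2\dim X$; in characteristic zero it
factors through $\chi$ (see \cite[\S1.4]{Bou11}). In particular $\Z[q]$ embeds
in $\cM_k$. Now for $q=2$ the function \eqref{eq:G} has a pole at
$T=2^{-2/(m+2)}$, because the only positive root of $D$ is $1/2$.

The formula in \cite[\S5.3]{Bou09} differs from \eqref{eq:hirz} only in its
last denominator, printed as $1-\LL^{m+2}T^{m+2}$. The case $m=1$, $d=3$ gives
a direct check. Here $V$ is $\PP^2$ blown up at a torus-fixed point, and
$U_{0,3}$ consists of the parametrised lines that avoid this point, one
coordinate line being excluded. Its class is $(\LL^2-1)(\LL^3-\LL)$, in
agreement with \eqref{eq:hirz}. The printed formula gives
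$(\LL-1)(\LL^4-\LL)$.
\end{rem}

\subsection{The general case}

For $\be\in\N^I$ put $H_{\be}(z)=\sum_{\bd\in S,\ \bd\geq\be}z^{|\bd|}$.

\begin{lemma}\label{lem:hilb}
There is an integer $a\geq1$ such that, for every $\be$, the series
$h_{\be}(z)=(1-z^a)^rH_{\be}(z)$ lies in $\Z[z]$ and satisfies
$h_{\be}(1)=a^r\alpha^*(V)$.
\end{lemma}

\begin{proof}
Applying (T1) to $-\sum_i\rho_i$, we find $\bw\in S$ with all coordinates
positive. So $S$ generates the group $\Lambda$, of rank $r$. By Gordan's lemma
the monoid algebra $\Q[S]$, graded by $|\bd|$, is finitely generated. It has
dimension $r$. By graded Noether normalisation \cite[Theorem~1.5.17]{BH98}, it
is finite over a subring generated by $r$ homogeneous elements of positive
degree. After raising them to suitable powers, we may assume that they have the
same degree $a$.

The $\bd\in S$ with $\bd\geq\be$ span an ideal of $\Q[S]$ with Hilbert series
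$H_{\be}$. This ideal is a finite module over the subring, so $h_{\be}\in\Z[z]$
by the Hilbert--Serre theorem \cite[Theorem~11.1]{AM69}. Every element of
$|\be|\,\bw+S$ is at least $\be$, whence
\[
z^{|\be|\,|\bw|}H_0(z)\leq H_{\be}(z)\leq H_0(z)\qquad(0<z<1).
\]
Multiplying by $(1-z^a)^r$ and letting $z$ tend to $1$ gives the value of
$h_{\be}(1)$, by (T3).
\end{proof}

We can now prove part \eqref{it:gen} of Theorem~\ref{thm:main}. Put $z=qT$. By
Lemma~\ref{lem:b},
\begin{equation}\label{eq:ZH}
\widetilde Z(T)=(q-1)^\nu\sum_{\bd\in S}\ \sum_{\be\leq\bd}b_{\be}\,z^{|\bd|}
=(q-1)^\nu\sum_{\be}b_{\be}\,H_{\be}(z),
\end{equation}
and therefore
\[
(1-z^a)^r\,\widetilde Z(T)=(q-1)^\nu\sum_{\be}b_{\be}\,h_{\be}(z).
\]
Modulo any power of $q^{-1}$, only finitely many $b_{\be}$ are nonzero, so the
last sum reduces to a polynomial in $z$. The series thus converges in
$\Z((q^{-1}))$ at $z=1$, and its value is
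\begin{equation}\label{eq:value}
a^r\,\alpha^*(V)\,(q-1)^\nu\sum_{\be}b_{\be}.
\end{equation}
Subtracting the polynomial $(q-1)^\nu(1-z^a)^r$ does not change this value,
since $r\geq1$. By Lemma~\ref{lem:param}, the series
$F(T)=(1-(\LL T)^a)^rZ(T)$ converges at $\LL^{-1}$ to the image of
\eqref{eq:value}.

It remains to insert \eqref{eq:sumb}. Since $|I|=\nu+r$, we have
$(q-1)^\nu(1-q^{-1})^{-|I|}=q^\nu(1-q^{-1})^{-r}$. By \eqref{eq:P} and (T2),
\[
P(q^{-n},\dots,q^{-n})
=\sum_{\sigma\in\Delta}q^{-n|\sigma|}(1-q^{-n})^{\nu+r-|\sigma|}
=(1-q^{-n})^r\,\frac{v(q^n)}{q^{n\nu}} .
\]
Hence $a^{-r}F(\LL^{-1})$ equals \eqref{eq:const}, and the proof of
Theorem~\ref{thm:main} is complete.\qed

\begin{rem}\label{rem:conv}
One can never take $a=1$, even after applying $\chi$ and tensoring with $\Q$.
For $V=\PP^1$, for instance, the terms of $(1-\LL T)Z(T)$ at $\LL^{-1}$ are
eventually $\pm(\LL-\LL^{-1})$. In general, since $S$ has an element with
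positive coordinates, Stanley's reciprocity theorem \cite{Sta74} gives the
identity of rational functions $H_0(1/z)=(-1)^rH_{(1,\dots,1)}(z)$. So $H_0$
vanishes at infinity to order at least $|I|>r$, and $(1-z)^rH_0(z)$ is not a
polynomial. In \eqref{eq:ZH} we have $b_0=1$, and $\deg b_{\be}<0$ for
$\be\neq0$. Hence infinitely many coefficients of $(1-z)^r\widetilde Z$, as a
series in $z$, have degree exactly $\nu$ in $q$. The virtual Poincar\'e
polynomial shows that their images do not lie in $\mathcal F^0$, so they do not
tend to zero.
\end{rem}

\end{document}
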